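\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Convexity of Bergman kernels and the Bergman distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Xiong recently bounded from below the Bergman distance of a bounded hyperconvex domain in terms of an arbitrary rate of decay of a negative plurisubharmonic exhaustion function. We give a short proof of their theorem, with explicit constants. It consists of two estimates for the mass of a normalized Bergman kernel. One comes from Berndtsson's convexity theorem, and the other from averaging B\l ocki's integral inequality over spheres. Relative extremal functions, localization of Green sublevel sets and capacity--volume inequalities are not needed.
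\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb{C}^n$ be a bounded domain with Bergman kernel $K_\Omega(z,w)$, and write $K_\Omega(z)=K_\Omega(z,z)$. The Bergman distance $d_{B,\Omega}$ is the infimum of the lengths of piecewise $C^1$ curves in the metric
\[
\beta_\Omega(z;X)^2=\sum_{j,l=1}^n\frac{\partial^2\log K_\Omega(z)}{\partial z_j\partial\bar z_l}X_j\overline{X_l}.
\]
We denote by $\delta(z)$ the Euclidean distance from $z$ to $\partial\Omega$.

B\l ocki--Pflug \cite{BP98} and Herbort \cite{H99} proved that $d_{B,\Omega}$ is complete when $\Omega$ is hyperconvex, i.e., when $\Omega$ carries a continuous negative plurisubharmonic exhaustion function $u$. Rates of growth for $d_{B,\Omega}(z_0,z)$ go back to Diederich--Ohsawa \cite{DO95}, who found the rate $\log\log(1/\delta(z))$ when $-u$ lies between two positive powers of $\delta$. If $-u$ is comparable to a single power of $\delta$, B\l ocki \cite{B05} obtained
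\begin{equation}\label{eq:power}
d_{B,\Omega}(z_0,z)\ge c\,\frac{\log(1/\delta(z))}{\log\log(1/\delta(z))}
\end{equation}
near the boundary, and Chen \cite{C17} showed that the upper bound $-u\le C\delta^\alpha$ is enough for this. Under the hypothesis $-u\le C(\log(1/\delta))^{-\alpha}$, with $\alpha$ large in terms of $n$, Chen--Zheng \cite{CZ22} proved
\begin{equation}\label{eq:triple}
d_{B,\Omega}(z_0,z)\ge c\log\log\log(1/\delta(z)).
\end{equation}

Chen and Xiong \cite[Theorem 1.1]{CX26} have now covered every rate of decay. Their argument begins with a modulus of continuity for a relative extremal function, which is used to localize the sublevel sets of the pluricomplex Green function. It then brings in the $L^2$ boundary estimate of \cite{C17}, the localization of the Bergman kernel from \cite{C99,H99}, a capacity bound derived from B\l ocki's inequality \cite{B93}, and the capacity--volume inequality of \cite{ACKPZ09}.

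We give a shorter proof of their theorem, in the following explicit form.

\begin{theorem}\label{thm:main}
Let $z_0$ be a point of a bounded hyperconvex domain $\Omega\subset\mathbb{C}^n$. Let $t_0\ge1$, let $\eta:[t_0,+\infty)\to(0,+\infty)$ be a nondecreasing function tending to $+\infty$, and put
\[
\vartheta(s)=\sup\bigl(\{t_0\}\cup\{t\ge t_0:\eta(t)\le s\}\bigr),\qquad s>0.
\]
Assume that a negative plurisubharmonic exhaustion function $u$ of $\Omega$ satisfies
\begin{equation}\label{eq:assumption}
-u(z)\le C_u\exp\left[-\eta\left(\log\frac1{\delta(z)}\right)\right]
\end{equation}
near $\partial\Omega$. Take $b=2\log(128n)$ and a sufficiently large $\tau_0>0$, and define
\begin{equation}\label{eq:recurrence}
\tau_{k+1}=\tau_k+b+\log(1+\vartheta(\tau_k)),\qquad k\ge0.
\end{equation}
Then, for all $z$ near $\partial\Omega$ and all $k$ with $\eta(\log(1/\delta(z)))\ge\tau_k$,
\begin{equation}\label{eq:main}
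d_{B,\Omega}(z_0,z)\ge\frac\pi3\left\lfloor\frac k{n+1}\right\rfloor\ge\frac{\pi}{3(n+1)}\,k-\frac\pi3.
\end{equation}
\end{theorem}

Continuity of $u$ is not assumed. As explained in \cite{CX26}, the theorem contains the Bergman completeness of bounded hyperconvex domains. It gives \eqref{eq:power} for $\eta(t)=\alpha t$ and \eqref{eq:triple} for $\eta(t)=\alpha\log t$, for every $\alpha>0$.

The proof concerns the probability measures
\[
\mathrm d\mu_z=|k_z|^2\,\mathrm dV,\qquad k_z=\frac{K_\Omega(\cdot,z)}{\sqrt{K_\Omega(z)}}.
\]
If $\mu_z$ lies mostly inside a sublevel set of $u$ and $\mu_w$ lies mostly outside it, then $k_z$ and $k_w$ are far from parallel, so $z$ and $w$ are far apart. In \S\,\ref{sec:boundary} we bound the mass of the set where a negative plurisubharmonic function is close to zero. This one lemma is applied both to $u$ and to a Green function. In \S\,\ref{sec:interior} we show that a Green function is small in the mean on a sublevel set of $u$ if its pole is much closer to the level $u=0$. The two lemmas are combined in \S\,\ref{sec:separation}. There the pole may be moved within a small ball, which is why no modulus of continuity is required.

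Apart from basic pluripotential theory, we quote Berndtsson's theorem \cite{Be06}, B\l ocki's inequality \cite{B93}, Demailly's results on the Green function \cite{D87}, and Kobayashi's embedding \cite{K59}. Each is stated where it is used. The plan of separating points by mass estimates and then counting levels follows \cite{CX26}; the sources of the other ideas are indicated next to the lemmas.

Throughout, $\Omega$ is a bounded hyperconvex domain and $R=\operatorname{diam}\Omega$. Thus $\delta\le R/2$, and $\Omega\subset B(z,R)$ for every $z\in\Omega$.

\section{Boundary mass and convexity}\label{sec:boundary}

For a bounded open set $U$, connected or not, $K_U(z)$ is the supremum of $|f(z)|^2$ over all holomorphic $f$ with $\int_U|f|^2\,\mathrm dV\le1$. It decreases when $U$ increases, and $K_{B(z,r)}(z)=n!/(\pi^nr^{2n})$. The following result is the unweighted case of \cite[Theorem 1.1]{Be06}; for $n=1$ see also \cite{MY04}.

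\begin{theorem}[Berndtsson]\label{thm:berndtsson}
Let $D\subset\mathbb{C}\times\mathbb{C}^n$ be a pseudoconvex domain with slices $D_\xi=\{\zeta:(\xi,\zeta)\in D\}$. Then $(\xi,\zeta)\mapsto\log K_{D_\xi}(\zeta)$ is plurisubharmonic on $D$, or identically $-\infty$.
\end{theorem}

Applying this theorem to a family of sublevel sets is the idea of Lempert's proof of the Suita conjecture, where the sets are those of the Green function (cf. \cite{BL16}). For us it takes the place of both \cite[Proposition 2.1]{C17} and the kernel localization of \cite{C99,H99}.

\begin{lemma}\label{lem:boundary}
Let $v<0$ be plurisubharmonic on $\Omega$, and suppose that $v<-T$ on a ball $B(z,r)\subset\Omega$. Then
\begin{equation}\label{eq:boundary}
\mu_z(\{v\ge-t\})\le\frac{2nt}{T}\log\frac Rr,\qquad 0<t<T.
\end{equation}
\end{lemma}

\begin{proof}
The set $D=\{(\xi,\zeta)\in\mathbb{C}\times\Omega:\operatorname{Re}\xi+v(\zeta)<0\}$ is a sublevel set of a plurisubharmonic function on a pseudoconvex domain, so it is open and pseudoconvex. It is connected, because decreasing $\operatorname{Re}\xi$ moves any of its points into $\{\operatorname{Re}\xi<0\}\times\Omega\subset D$. Its slices $D_\xi=\{v<-\operatorname{Re}\xi\}$ depend only on $\operatorname{Re}\xi$. By Theorem~\ref{thm:berndtsson}, the function
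\[
\kappa(s)=\log K_{D_s}(z)
\]
is therefore convex for real $s<-v(z)$, and in particular on $[0,T]$. Since
\[
B(z,r)\subset D_T\subset D_0=\Omega\subset B(z,R),
\]
we have $\kappa(T)-\kappa(0)\le2n\log(R/r)$. Convexity then shows that $\kappa(t)-\kappa(0)$ is at most the right-hand side of \eqref{eq:boundary}. On the other hand,
\[
K_\Omega(z)=|k_z(z)|^2\le K_{D_t}(z)\int_{D_t}|k_z|^2\,\mathrm dV=K_{D_t}(z)\,\mu_z(D_t).
\]
Hence $\mu_z(\{v\ge-t\})=1-\mu_z(D_t)\le1-e^{-(\kappa(t)-\kappa(0))}\le\kappa(t)-\kappa(0)$.
\end{proof}

\section{Interior mass and spherical means}\label{sec:interior}

Let $g_p$ be the pluricomplex Green function of $\Omega$ with pole at $p$, that is, the upper envelope of the negative plurisubharmonic functions bounded by $\log|\cdot-p|+O(1)$ near $p$. It is negative and plurisubharmonic, and comparison with the ball $B(p,\delta(p))$ gives
\begin{equation}\label{eq:green-ball}
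g_p(\zeta)\le\log\frac{|\zeta-p|}{\delta(p)},\qquad\zeta\in B(p,\delta(p)).
\end{equation}

We take $dd^c=(i/\pi)\partial\bar\partial$. For every plurisubharmonic $v$ on $\Omega$ with $-1\le v\le0$, one has the known inequality
\begin{equation}\label{eq:blocki}
\int_\Omega|g_p|^n(dd^cv)^n\le n!\,|v(p)|.
\end{equation}
We recall how it follows from the literature. B\l ocki \cite[Theorem 2.1 and Corollary 2.2]{B93} proved that
\[
\int_\Omega|h|^n(dd^cv)^n\le n!\int_\Omega|v|\,(dd^ch)^n
\]
for each bounded negative plurisubharmonic $h$ tending to zero at $\partial\Omega$. By Demailly \cite{D87}, $g_p:\Omega\to[-\infty,0)$ is continuous, tends to zero at $\partial\Omega$, and $(dd^cg_p)^n$ is the unit mass at $p$. For $h=\max\{g_p,-j\}$, the Lelong--Jensen formula of the same paper gives $\int_\Omega v\,(dd^ch)^n\ge v(p)$, so the right-hand side above is at most $n!\,|v(p)|$. Letting $j\to\infty$, we get \eqref{eq:blocki} by monotone convergence.

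Herbort \cite{H00} and B\l ocki \cite{B05} tested \eqref{eq:blocki} on truncated logarithmic poles, and taking the maximum of a test function and a multiple of the exhaustion is a device from \cite[Lemma 3.3]{CX26}. We combine the two and then integrate over the position of the truncated pole. This gives a weighted $L^2$ estimate directly, with no bound on volumes or on $\sup|f|$.

\begin{lemma}\label{lem:interior}
Let $u<0$ be plurisubharmonic on $\Omega$, let $\varepsilon>0$ and $0<r<R$, and suppose that $\delta>r$ on $E=\{u<-\varepsilon\}$. Then, for every $p\in\Omega$ and every holomorphic function $f$ on $\Omega$ with $\int_\Omega|f|^2\,\mathrm dV=1$,
\begin{equation}\label{eq:interior}
\int_E|g_p|^n|f|^2\,\mathrm dV\le n!\left(\log\frac Rr\right)^n\frac{|u(p)|}{\varepsilon}.
\end{equation}
\end{lemma}

\begin{proof}
Put $L=\log(R/r)$, and let $\sigma$ be the rotation invariant probability measure on the sphere $\{y\in\mathbb{C}^n:|y|=r\}$. Let $\Phi$ equal $|g_p|^n$ on $E$ and $0$ on $\mathbb{C}^n\setminus E$. For $a\in\Omega$, define
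\[
\psi_a(\zeta)=\frac1L\log\frac{\max\{|\zeta-a|,r\}}R,\qquad v=\max\{\psi_a,u/\varepsilon\}.
\]
The measure $L^n(dd^c\psi_a)^n$ is the translate of $\sigma$ by $a$. On $\Omega$ we have $-1\le\psi_a\le v\le0$ and $|v|\le|u|/\varepsilon$. Moreover, $v=\psi_a$ on the open set $E$. Thus \eqref{eq:blocki} yields
\begin{equation}\label{eq:sphere}
\int\Phi(a+y)\,\mathrm d\sigma(y)=L^n\int_E|g_p|^n(dd^cv)^n\le n!\,L^n\,\frac{|u(p)|}\varepsilon.
\end{equation}
If $\zeta\in E$, then $\overline{B(\zeta,r)}\subset\Omega$, and so $|f(\zeta)|^2\le\int|f(\zeta-y)|^2\,\mathrm d\sigma(y)$. Multiply by $\Phi(\zeta)$, integrate over $E$, and substitute $a=\zeta-y\in\Omega$. By Fubini's theorem,
\[
\int_E|g_p|^n|f|^2\,\mathrm dV\le\int_\Omega|f(a)|^2\left(\int\Phi(a+y)\,\mathrm d\sigma(y)\right)\mathrm dV(a).
\]
Now \eqref{eq:interior} follows from \eqref{eq:sphere}.
\end{proof}

\section{Separation of sublevel sets}\label{sec:separation}

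Let the data be as in Theorem~\ref{thm:main}. After dividing $u$ by $C_u$, we may assume that $C_u=1$. Fix $0<r_0<e^{-t_0}$ such that \eqref{eq:assumption} holds on $\{\delta<r_0\}$, and set
\[
\Omega_k=\{u<-e^{-\tau_k}\},\qquad\vartheta_k=\vartheta(\tau_k),\qquad\lambda=e^{-b/2}=\frac1{128n}.
\]
To each $z\in\Omega$ we attach the ball
\[
B_z=B(z,r(z)),\qquad r(z)=\frac{\delta(z)^2}{16R}\le\frac{\delta(z)}{32}.
\]

The function $\vartheta$ is finite and nondecreasing, satisfies $\vartheta\ge1$, and tends to $+\infty$. Also $\sup_{B_{z_0}}u<0$, by upper semicontinuity. So for all large $\tau_0$,
\begin{equation}\label{eq:tau0}
\vartheta_0\ge\max\{\log(1/r_0),\log(4R)\}\qquad\text{and}\qquad B_{z_0}\subset\Omega_0,
\end{equation}
and we fix such a $\tau_0$.

Every $\zeta\in\Omega_k$ satisfies $\log(1/\delta(\zeta))\le\vartheta_k$. When $\delta(\zeta)\ge r_0$, this follows from \eqref{eq:tau0}. When $\delta(\zeta)<r_0$, it follows from \eqref{eq:assumption}, which gives $\eta(\log(1/\delta(\zeta)))<\tau_k$. Using \eqref{eq:tau0} once more, we find
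\begin{equation}\label{eq:radius}
\log\frac R{r(\zeta)}=2\log\frac{4R}{\delta(\zeta)}\le4\vartheta_k,\qquad\zeta\in\Omega_k.
\end{equation}
Finally, \eqref{eq:recurrence} and the monotonicity of $\vartheta$ give
\begin{equation}\label{eq:gap}
e^{\tau_k-\tau_{k+j}}\le(\lambda^2/\vartheta_k)^j,\qquad k\ge0,\ j\ge1.
\end{equation}

We shall use Kobayashi's theorem \cite{K59} that the Bergman metric is the pull-back of the Fubini--Study metric under $z\mapsto[k_z]$. It implies
\begin{equation}\label{eq:kobayashi}
d_{B,\Omega}(z,w)\ge\arccos|\langle k_z,k_w\rangle|.
\end{equation}

\begin{proposition}\label{prop:separation}
If $B_z\subset\Omega_k$ and $d_{B,\Omega}(z,w)<\pi/3$, then $B_w\subset\Omega_{k+n+1}$.
\end{proposition}

\begin{proof}
Put $E=\Omega_{k+1}$. Apply Lemma~\ref{lem:boundary} to $u$ on $B_z$, with $T=e^{-\tau_k}$ and $t=e^{-\tau_{k+1}}$. By \eqref{eq:radius} and \eqref{eq:gap},
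\begin{equation}\label{eq:mass-z}
\mu_z(\Omega\setminus E)\le2n\cdot\frac{\lambda^2}{\vartheta_k}\cdot4\vartheta_k=8n\lambda^2\le\frac1{16}.
\end{equation}

Suppose that the conclusion fails, so that some $p\in B_w$ has $|u(p)|\le e^{-\tau_{k+n+1}}$. For $\zeta\in B_w$ we have $|\zeta-p|<2r(w)<\delta(w)/2<\delta(p)$. Hence \eqref{eq:green-ball} gives
\[
g_p<\log\frac{4r(w)}{\delta(w)}=-\log\frac{4R}{\delta(w)}=-\frac12\log\frac R{r(w)}\qquad\text{on }B_w.
\]
Apply Lemma~\ref{lem:boundary} to $g_p$ on $B_w$, with $T=\frac12\log(R/r(w))\ge\log8$ and $t=\lambda$. We obtain
\begin{equation}\label{eq:mass-w1}
\mu_w(\{g_p\ge-\lambda\})\le4n\lambda=\frac1{32}.
\end{equation}
Next, \eqref{eq:radius} shows that $\delta(\zeta)>r(\zeta)\ge Re^{-4\vartheta_{k+1}}$ for $\zeta\in E$. So Lemma~\ref{lem:interior} applies with $f=k_w$, $\varepsilon=e^{-\tau_{k+1}}$ and $r=Re^{-4\vartheta_{k+1}}$. Together with \eqref{eq:gap}, it gives
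\[
\int_E|g_p|^n\,\mathrm d\mu_w\le n!\,(4\vartheta_{k+1})^ne^{\tau_{k+1}-\tau_{k+n+1}}\le(4n\lambda^2)^n.
\]
By Chebyshev's inequality,
\begin{equation}\label{eq:mass-w2}
\mu_w(E\cap\{g_p<-\lambda\})\le(4n\lambda)^n\le\frac1{32}.
\end{equation}

Adding \eqref{eq:mass-w1} and \eqref{eq:mass-w2}, we get $\mu_w(E)\le1/16$. The Cauchy--Schwarz inequality on $E$ and on $\Omega\setminus E$, combined with \eqref{eq:mass-z}, now yields
\[
|\langle k_z,k_w\rangle|\le\mu_w(E)^{1/2}+\mu_z(\Omega\setminus E)^{1/2}\le\frac12.
\]
Then $d_{B,\Omega}(z,w)\ge\pi/3$ by \eqref{eq:kobayashi}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta(z)<r_0$ and $\eta(\log(1/\delta(z)))\ge\tau_k$. By \eqref{eq:assumption}, $z\notin\Omega_k$. Put $m=\lfloor k/(n+1)\rfloor$; there is nothing to prove if $m=0$.

Suppose that a curve of Bergman length less than $m\pi/3$ joins $z_0$ to $z$. Cut it into $m$ arcs of equal length, with endpoints $z_0,z_1,\dots,z_m=z$. Then $d_{B,\Omega}(z_j,z_{j+1})<\pi/3$ for each $j$. Starting from $B_{z_0}\subset\Omega_0$ and applying Proposition~\ref{prop:separation} repeatedly, we obtain $B_{z_j}\subset\Omega_{(n+1)j}$ for $0\le j\le m$. In particular $z\in\Omega_{(n+1)m}\subset\Omega_k$, which is false. Therefore $d_{B,\Omega}(z_0,z)\ge m\pi/3$, and \eqref{eq:main} is proved.
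\end{proof}

\end{document}
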